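\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Assum}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\bEmb}{\overline{\mathrm{Emb}}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\BDiff}{B\mathrm{Diff}_{\partial}}
\newcommand{\BDifffr}{B\mathrm{Diff}^{\mathrm{fr}}_{\partial}}
\DeclareMathOperator{\Int}{int}

\title[Long embeddings and cyclic covers]{Long embeddings of codimension 2 and Kontsevich classes of cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

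\begin{document}

\begin{abstract}
We give a short proof of Irikura's theorem that $\pi_{(n-3)(g-1)}(\bEmb_c(\R^{n-2},\R^n))\otimes\Q$ is infinite-dimensional for all odd $n\ge5$ and all $g\ge2$. We wind one trivalent graph $p$ times around the unknot, perform surgery along it, and evaluate Kontsevich's characteristic class on the $d$-fold cyclic branched cover. For odd $d$, the value is nonzero exactly when $d$ divides $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\Emb_c(\R^j,\R^n)$ be the space of \emph{long embeddings}, that is, smooth embeddings equal to the linear inclusion outside a compact set. Let $\Imm_c(\R^j,\R^n)$ be the corresponding space of immersions. Smale--Hirsch theory \cite{Hir59} identifies the latter with the $j$-fold loop space of a Stiefel manifold. What remains to be understood is the homotopy fiber $\bEmb_c(\R^j,\R^n)$ of
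\[
\Emb_c(\R^j,\R^n)\longrightarrow\Imm_c(\R^j,\R^n).
\]

For $n-j\ge3$, Fresse, Turchin and Willwacher \cite{FTW17} expressed the rational homotopy groups of this fiber by the homology of hairy graphs. Their theorem does not cover codimension $2$, but graphs with $g$ loops still produce classes there, in degree $(n-3)(g-1)$. Sakai and Watanabe \cite{SW12} studied the case $g=1$. Infinite-dimensionality was proved for $g=2$ by Budney--Gabai \cite{BG19} and Watanabe \cite{Wat20}, and for $g=2,3$ by Yoshioka \cite{Yos25}, using his modified configuration space integrals \cite{Yos24}. Fernandes and Mu\~noz-Ech\'aniz \cite{FM26} computed the groups in low degrees. Irikura then treated any number of loops.

\begin{Thm}[\cite{Iri26}]\label{thm:main}
For every odd $n\ge5$ and every $g\ge2$,
\[
\dim_{\Q}\ \pi_{(n-3)(g-1)}\bigl(\bEmb_c(\R^{n-2},\R^n)\bigr)\otimes\Q=\infty .
\]
The same holds for $\Emb_c(\R^{n-2},\R^n)$.
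\end{Thm}

Irikura builds ribbon cycles from an infinite family of hairy graphs. He pairs them with Yoshioka's cocycles, which come from a decorated graph complex through a zigzag of quasi-isomorphisms. He then constructs the cycles a second time, by iterated surgery, to show that they are spherical.

We give a shorter proof, which uses one closed trivalent graph for each $g$. The exterior of the unknot is a solid torus. Winding the graph $p$ times around it and performing surgery gives a family $\xi_p$ of solid tori. Taking the $d$-fold cover of a family and filling in the knot gives a disk bundle, so Kontsevich's class for disk bundles yields an invariant $\zeta_d$ for each odd $d$. This invariant counts the lifts of the graph to the cover. Hence
\[
\langle\zeta_d,\xi_p\rangle\neq0\iff d\mid p,
\]
and the $\xi_p$ with $p$ odd are linearly independent. Their primitive parts are the required homotopy classes.

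Beyond standard topology, we quote only the well-definedness of Kontsevich's class (Theorem~\ref{thm:kon}) and the Milnor--Moore theorem (Theorem~\ref{thm:mm}). No nontriviality result and no evaluation of an integral is quoted.

The ingredients have the following origins. The surgery is a version of Watanabe's family analogue \cite{Wat09} of the clasper surgery of Goussarov \cite{Gou99} and Habiro \cite{Hab00}. Proposition~\ref{prop:formula} is a form of the main computation of \cite{Wat09}, which follows Kuperberg--Thurston \cite{KT99} and Lescop \cite{Les04}. We prove it in full by their method. Theta graphs winding around a solid torus appear in \cite{Wat20}, where they are detected with twisted coefficients. For classical knots, Kricker \cite{Kri00} and Garoufalidis--Kricker \cite{GK04} computed finite type invariants of cyclic branched covers by lifting surgery data. Bustamante and Randal-Williams \cite{BRW24} used finite covers to study diffeomorphisms of solid tori. Playing covers against winding is modeled on Farrell's argument for Nil groups \cite{Far77}. The contribution here is to combine these ideas into a proof of Theorem~\ref{thm:main}.

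\begin{Assum}
We fix $n=2m+1$ with $m\ge2$, and $k=g-1\ge1$. We put $q=k(n-3)=2k(m-1)$. Cohomology has real coefficients, and corners are rounded when necessary.
\end{Assum}

\begin{Rem}
The paper \cite{Iri26} also evaluates hairy graph cocycles on its cycles, in higher codimension as well. We do not reprove that statement, and we do not compare the two sets of cycles.
\end{Rem}

Section~\ref{sec:pre} reduces the theorem to solid tori and recalls Kontsevich's class. The cycles are constructed in Section~\ref{sec:con} and detected in Section~\ref{sec:non}. Section~\ref{sec:hur} turns them into homotopy classes.

\section{Preliminaries}\label{sec:pre}

\subsection{Framed bundles and the knot exterior}

\begin{Def}
Let $M$ be a compact $n$-manifold with a framing $\tau$. A \emph{framed $M$-bundle} is a smooth $M$-bundle, trivialized near the boundary, with a framing of its vertical tangent bundle that equals $\tau$ near the boundary. We write $\BDifffr(M)$ for the classifying space. A \emph{framed $\R^n$-bundle} is defined likewise: it is trivialized, with the Euclidean framing, outside a compact set. Such bundles are classified by $\BDifffr(D^n)$.
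\end{Def}

\begin{Not}
In $\R^n=\mathbb{C}\times\R^{n-2}$, consider the solid torus and the ball
\[
N=\{1\le|z|\le2\}\times[0,1]^{n-2}\ \subset\ D=\{|z|\le2\}\times[0,1]^{n-2}.
\]
Give $N$ the Euclidean framing, and let $X$ be the component of the trivial bundle in $\BDifffr(N)$. Let $\Phi\colon X\to\BDiff(D)$ forget the framing and extend the bundle trivially.
\end{Not}

\begin{Lem}\label{lem:reduction}
Theorem~\ref{thm:main} holds if $\Phi_*\colon\pi_q(X)\otimes\Q\to\pi_q(\BDiff(D))\otimes\Q$ has infinite-dimensional kernel.
\end{Lem}

\begin{proof}
The fiber of $\BDifffr(N)\to\BDiff(N)$ is the space of maps $(N,\partial N)\to(SO(n),1)$, whose homotopy groups are finitely generated. So the kernel of $\BDiff(N)\to\BDiff(D)$ on $\pi_q\otimes\Q$ is infinite-dimensional too. By isotopy extension, the homotopy fiber of this map is a union of components of $\Emb_\partial(D^2\times D^{n-2},D)$; compare \cite[\S1.4]{FM26}. That space is weakly equivalent to $\Emb_c(\R^{n-2},\R^n)$, because the space $\Omega^{n-2}SO(2)$ of normal framings is contractible. This gives the claim for $\Emb_c$. The claim for $\bEmb_c$ follows, since $\pi_q\Imm_c(\R^{n-2},\R^n)$ is finitely generated.
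\end{proof}

\subsection{Trivalent graphs}

Let $\mathcal{G}_k$ be the set of connected trivalent graphs without self-loops on the vertex set $\{1,\dots,2k\}$. Such a graph $\Gamma$ is specified by the numbers $r_{uv}$ of edges joining $u<v$. Put $\mu(\Gamma)=\prod_{u<v}r_{uv}!$, and orient each edge from $u$ to $v$.

We use the $\mathfrak{so}_3$ weight system \cite{Bar95}. Order the three half-edges at each vertex so that listing all half-edges vertex by vertex, and listing them edge by edge, differ by an even permutation. Put the alternating tensor $\epsilon_{abc}$ on $\R^3$ at each vertex and contract along the edges. The result is an integer $w(\Gamma)$. It changes sign if an edge is reversed or two vertex labels are exchanged, and it satisfies the IHX relation by the Jacobi identity.

Let $\Theta_k$ be a $2k$-gon with every second side doubled, so that $\Theta_1$ is the theta graph. Each doubled side contributes $\sum_{b,c}\epsilon_{abc}\epsilon_{a'bc}=2\delta_{aa'}$. Therefore
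\begin{equation}\label{eq:weight}
w(\Theta_k)=\pm3\cdot2^k\neq0 .
\end{equation}

\subsection{Kontsevich's characteristic class}

Let $E\to B$ be a framed $\R^n$-bundle over a closed manifold. Let $C_r(E)\to B$ be the fiberwise Fulton--MacPherson compactification of the space of $r$ distinct ordered points. On $\partial C_2(E)$, either the two points have collided or at least one is at infinity. The framing then defines the direction from the first to the second, which is the \emph{Gauss map} $\partial C_2(E)\to S^{n-1}$.

\begin{Def}
A \emph{propagator} is a closed $(n-1)$-form $\omega$ on $C_2(E)$ that changes sign when the two points are exchanged, and whose restriction to $\partial C_2(E)$ is the pullback of the round volume form of total mass $1$. With $p_{uv}\colon C_{2k}(E)\to C_2(E)$ the projections, put
\[
\Omega=\frac1{(2k)!}\sum_{\Gamma\in\mathcal{G}_k}\frac{w(\Gamma)}{\mu(\Gamma)}\prod_{u<v}(p_{uv}^*\omega)^{r_{uv}} .
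\]
\end{Def}

\begin{Thm}[Kontsevich \cite{Kon94}; see {\cite[\S2]{Wat09}}]\label{thm:kon}
Propagators exist, and the integral of $\Omega$ along the fibers of $C_{2k}(E)\to B$ is a closed $q$-form. Its cohomology class does not depend on the propagator, and it is the pullback of a characteristic class $\zeta\in H^q(\BDifffr(D^n))$.
\end{Thm}

\section{Construction of the cycles}\label{sec:con}

In \S\ref{ss:vertex} we construct the family that is inserted at one vertex. In \S\ref{ss:surgery} we assemble copies of it along $\Theta_k$.

\subsection{The family at a vertex}\label{ss:vertex}

\begin{Not}
Let $V$ be the product of $D^m$ with an $(m+1)$-ball with three round holes. It is a boundary connected sum of three copies of $S^m\times D^{m+1}$. Its \emph{cores} $c_1,c_2,c_3\subset\partial V$ are the boundaries of the holes over $0\in D^m$. Let $S=\partial D^m$, with base point $*$.

Let $W\to S$ be a bundle with fiber $V$ over $*$, trivialized near $V\cup\partial W$. Gluing the \emph{cap} $D^m\times\partial V$ to $\partial W=S\times\partial V$ gives a closed $3m$-manifold
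\[
P=W\cup(D^m\times\partial V).
\]
\end{Not}

By Poincar\'e duality, and because $S\setminus\{*\}\cong\R^{m-1}$, we have
\begin{equation}\label{eq:hc}
H^i_c(\Int V)=0\quad(i\le m),\qquad (\Int W)\setminus V\cong\R^{m-1}\times\Int V .
\end{equation}

\begin{Lem}\label{lem:vertex}
The bundle $W$ can be chosen with the following properties.
\begin{enumerate}
\item[(a)] There is a map $G\colon P\to(S^m)^3$ of degree $\pm1$ that takes $c_a$ to the $a$-th factor up to homotopy and induces isomorphisms on $H^i$ for $i<2m$.
\item[(b)] Every framing of $V$ extends to a vertical framing of $W$ that is independent of $t\in S$ near $V\cup\partial W$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $Q\subset\R^{m+1}$ be a ball with two round holes, so $Q\simeq S^m\vee S^m$. Represent the Whitehead product of the two spheres by a map $\varphi\colon\partial(D^m\times D^m)\to\Int Q$ that is smooth on the open cell $(S\setminus\{*\})\times\Int D^m$ and equals a constant $y_0$ outside a compact subset of this cell. For small $\delta>0$, let a third hole move along $\varphi$:
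\[
W=\{(t,s,y)\in S\times D^m\times Q\ :\ |y-\varphi(t,s)|\ge\delta\}.
\]
The fiber over $t=*$ is $V$. Near $V\cup\partial W$ we trivialize $W$ by $y\mapsto y-\varphi(t,s)+y_0$ near the third hole, and by the identity elsewhere.

(a) We first define a map
\[
h\colon P\longrightarrow Q\cup_\varphi(D^m\times D^m)\simeq S^m\times S^m .
\]
On $W$, take $(t,s,y)\mapsto y$, modified radially near the third hole so that the boundary of this hole goes to its center $\varphi(t,s)$. On $\partial W$, this map depends on $t$ only along $S\times D^m\times c_3$, where it equals $\varphi$. Extend it over $D^m\times D^m\times c_3$ by projecting to the cell $D^m\times D^m$. Extend it over the rest of the cap independently of the first coordinate.

Next let $f\colon W\to S^m$ be the direction of $y-\varphi(t,s)$. On $\partial W$, it depends on $t$ only along $S\times D^m\times\Sigma$, where $\Sigma$ runs over the three components of $\partial Q$. Filling in either hole kills the Whitehead product. So $\varphi|_{S\times D^m}$ is null-homotopic in $\R^{m+1}\setminus\Sigma$, relative to $S\times\partial D^m$, for each $\Sigma$. Substituting these null-homotopies into the formula for $f$ deforms $f|_{\partial W}$ to a map independent of $t$. Hence $f$ extends over $P$.

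The map $G=(h,f)$ takes the cores to the three factors up to homotopy. Let $\eta_1,\eta_2,\eta_3\in H^m(P)$ be the pullbacks of the three generators. The class $\eta_1\eta_2$ is Poincar\'e dual to the preimage under $h$ of the center of the top cell. This preimage is $\{0\}\times\{0\}\times c_3$, which is homotopic to $c_3$. Thus
\begin{equation}\label{eq:eta}
\int_P\eta_1\eta_2\eta_3=\pm\int_{c_3}\eta_3=\pm1,\qquad\eta_a^2=0 ,
\end{equation}
and $G$ has degree $\pm1$. The union of $V$ and the cap deformation retracts to $V$. By \eqref{eq:hc}, its complement has $H^i_c=0$ for $i<2m$. In these degrees $H^i(P)\to H^i(V)$ is therefore injective. Its composite with $G^*$ is an isomorphism, so $G^*$ is one too.

(b) The fibers of $W$ lie in $\R^{2m+1}$ and have the Euclidean framing. Near $V\cup\partial W$, this differs from the constant framing by the derivative of the trivialization. That derivative is block unipotent and is the identity near $V$, so linear interpolation in a collar corrects it. This proves (b) for the Euclidean framing of $V$.

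Any other framing differs from this one by a map $\gamma\colon V\to GL_n(\R)$. A map from $S^m\vee S^m\vee S^m$ to a group extends to $(S^m)^3$ by multiplication. By (a), $\gamma$ therefore extends over $P$. Using the deformation retraction above, we make the extension independent of $t$ near $V\cup\partial W$. Now multiply the framing of $W$ by this extension.
\end{proof}

\subsection{Surgery along a winding graph}\label{ss:surgery}

\begin{Def}
Let $M$ be a framed $n$-manifold. A \emph{Y-link} in $M$ is a finite family $(V_v)_{v\in I}$ of disjointly embedded copies of $V$ in $\Int M$, with the following property. The cores lie in disjoint balls in $M$, and each ball contains either a single core, or two cores of different $V_v$ with linking number $\pm1$.

The \emph{graph} $\Lambda$ of the Y-link has vertex set $I$ and one edge for each such pair of cores. Running each edge through the two handlebodies and the ball defines a map $\Lambda\to M$, up to homotopy.
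\end{Def}

For each $v$, take a copy $W_v$ of $W$ and extend the framing of $V_v\subset M$ over it by Lemma~\ref{lem:vertex}(b). Any choice of extension is allowed. Let $T_I=S^I$. In $T_I\times M$, replace each $T_I\times V_v$ by the pullback of $W_v$ along the $v$-th projection. We call the resulting framed $M$-bundle over $T_I$ the \emph{surgery} on the Y-link.

For $J\subset I$, embed $T_J$ in $T_I$ by setting the other coordinates equal to $*$. The restriction of the bundle to $T_J$ is the surgery on $(V_v)_{v\in J}$.

\begin{Con}\label{con:cycles}
Choose disjoint balls in $\Int N$, one for each edge of $\Theta_k$. In each ball take a Hopf link of two $m$-spheres, one for each half-edge. For each vertex, join its three spheres to a point by arcs, and thicken. This gives a Y-link $(V_1,\dots,V_{2k})$ with graph $\Theta_k$. Choose the arcs so that $\Theta_k\to N$ is surjective on $\pi_1$.

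For $p\ge1$, choose an orientation-preserving embedding $\sigma_p\colon N\to\Int N$ that induces multiplication by $p$ on $\pi_1(N)=\Z$. Surgery on $(\sigma_pV_v)_{v\in J}$, for $J\subset\{1,\dots,2k\}$, gives a map $T_J\to X$. Let
\[
\xi_{p,J}\in H_{|J|(m-1)}(X;\Q)
\]
be the image of the fundamental class, and put $\xi_p=\xi_{p,\{1,\dots,2k\}}\in H_q(X;\Q)$.
\end{Con}

\section{Non-triviality of the cycles}\label{sec:non}

We evaluate $\zeta$ on surgeries in $\R^n$ and then apply the result to covers of $N$. In \S\ref{ss:prop} and \S\ref{ss:formula}, $\R^n$ has any framing that is Euclidean outside a compact set, and $E\to T=S^{2k}$ is the surgery on a Y-link $(V_1,\dots,V_{2k})$ in $\R^n$. Here $S^{2k}$ means the product of $2k$ copies of $S$. Let $E_v\to S$ be the surgery on $V_v$ alone.

\subsection{A local propagator}\label{ss:prop}

We use the following elementary fact. Let $Y$ be a compact manifold with corners, let $A\supset\partial Y$ be a closed subset, and let $\alpha$ be a closed $(n-1)$-form defined near $A$. For a cutoff function $\chi$ equal to $1$ near $A$, the form $d(\chi\alpha)$ defines an \emph{obstruction} in $H^n_c(Y\setminus A)$. If $d(\chi\alpha)=d\beta$ with $\beta$ compactly supported in $Y\setminus A$, then $\chi\alpha-\beta$ is a closed form on $Y$ equal to $\alpha$ near $A$.

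\begin{Lem}\label{lem:local}
There are propagators $\omega_0$ of $\R^n$ and $\omega_v$ of $E_v$, and closed forms $\omega_{uv}$ on $W_u\times W_v$ for $u\ne v$, such that the following rule defines a propagator of $E$:
\[
\omega(x,y)=
\begin{cases}
\omega_{uv}(x,y)&\text{if $x\in W_u$ and $y\in W_v$ with $u\neq v$,}\\
\omega_v(x,y)&\text{if $\{x,y\}$ meets $W_v$ and no other $W_u$,}\\
\omega_0(x,y)&\text{if $\{x,y\}$ meets no $W_v$.}
\end{cases}
\]
The forms agree on neighborhoods of the common boundaries of these regions.
\end{Lem}

\begin{proof}
Extend the Gauss map, equivariantly for the exchange of points, to a neighborhood of $\partial C_2(\R^n)$. Pull back the volume form. The interior of $C_2(\R^n)$ is $\R^{n+1}\times S^{n-1}$, which has $H_c^n=0$. So the form extends, and antisymmetrizing gives $\omega_0$.

To construct $\omega_v$, let $A'\subset C_2(E_v)$ be the union of the fiber over $*$ and the set of pairs with neither point in $\Int W_v$. Near $A'$, the bundle and its framing are independent of $t$, so $\omega_0$ is defined there. Extend the Gauss map equivariantly to a neighborhood of $\partial C_2(E_v)$, agreeing near $A'$ with the previous extension. This gives a closed antisymmetric form near $A=A'\cup\partial C_2(E_v)$. We have
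\[
C_2(E_v)\setminus A\cong\R^{m-1}\times(F\setminus\Delta),\qquad F=(\Int V_v\times\R^n)\cup(\R^n\times\Int V_v),
\]
where $\Delta$ is the diagonal of $\Int V_v$. With a symmetric cutoff, the obstruction lies in the antisymmetric part of $H^{m+2}_c(F\setminus\Delta)$. The exchange fixes $\Delta$ pointwise, so this equals the antisymmetric part of $H_c^{m+2}(F)$. By \eqref{eq:hc}, the outer terms of the Mayer--Vietoris sequence
\[
H^i_c(\Int V\times\R^n)^{\oplus2}\longrightarrow H^i_c(F)\longrightarrow H^{i+1}_c(\Int V\times\Int V)
\]
vanish for $i\le2m$. Since $m+2\le2m$, the obstruction is zero. Extending and antisymmetrizing gives $\omega_v$.

Finally, let $u<v$. On $W_u\times W_v$, take $\omega_u$ near $W_u\times\partial W_v$ and $\omega_v$ near $\partial W_u\times W_v$. Both equal $\omega_0$ near the corner. By \eqref{eq:hc}, $H_c^i(\Int W)=0$ for $i\le m$, so $H_c^{2m+1}(\Int W_u\times\Int W_v)=0$. Hence the form extends to a closed form $\omega_{uv}$. Define $\omega_{vu}$ by antisymmetry.
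\end{proof}

\subsection{Surgery formula}\label{ss:formula}

\begin{Prop}\label{prop:formula}
Let $\Lambda$ be the graph of the Y-link. Then $\langle\zeta(E),[T]\rangle=\pm w(\Lambda)$ if $\Lambda$ is connected and trivalent, and $\langle\zeta(E),[T]\rangle=0$ otherwise.
\end{Prop}

\begin{proof}
We compute $\int_{C_{2k}(E)}\Omega$ with the propagator of Lemma~\ref{lem:local}. On the configurations with no point in $W_v$, the form $\Omega$ is pulled back along the map that forgets the $v$-th coordinate of $T$. It has top degree, so it vanishes there. Thus only configurations with exactly one point in each $W_v$ contribute. A permutation of the points multiplies both $\Omega$ and the orientation by its sign, so the $(2k)!$ assignments contribute equally. This gives
\begin{equation}\label{eq:localized}
\langle\zeta(E),[T]\rangle=\pm\sum_{\Gamma\in\mathcal{G}_k}\frac{w(\Gamma)}{\mu(\Gamma)}\int_{W_1\times\dots\times W_{2k}}\ \prod_{u<v}\omega_{uv}^{r_{uv}} .
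\end{equation}

We now pass to the closed manifolds $P_v\supset W_v$. Near $\partial W_v$, each $\omega_{uv}$ is pulled back, in the $v$-th variable, along the projection to $V_v$. Extend this projection smoothly over the cap, with values in a thin neighborhood of $\partial V_v$ in $\R^n$. Pulling back $\omega_u$, $\omega_v$ and $\omega_0$ along these maps extends $\omega_{uv}$ to a closed form on $P_u\times P_v$. When one variable lies in a cap, the integrand vanishes because $n<3m$. So we may replace each $W_v$ in \eqref{eq:localized} by $P_v$, and then only the classes $[\omega_{uv}]$ matter.

By Lemma~\ref{lem:vertex}(a),
\[
H^{2m}(P_u\times P_v)=H^{2m}(P_u)\oplus\bigl(H^m(P_u)\otimes H^m(P_v)\bigr)\oplus H^{2m}(P_v).
\]
The first component of $[\omega_{uv}]$ is represented by $\omega_u(\,\cdot\,,y)$ for a point $y\in\partial V_v$. Its class does not change as $y$ moves to infinity, staying away from $V_u$. At infinity the Gauss map is constant in the first variable, so this component is zero. By symmetry, so is the third.

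The middle component is determined by its values on products of cores. There $\omega_{uv}=\omega_0$, which represents the standard generator of $H^{n-1}(C_2(\R^n))$. So these values are, up to sign, the linking numbers. Consequently
\[
[\omega_{uv}]=\sum_e\pm\lambda_e,\qquad\lambda_e=\eta_{u,a}\,\eta_{v,b},
\]
where $e$ runs over the edges of $\Lambda$ between $u$ and $v$, and $e$ links the $a$-th core of $V_u$ with the $b$-th core of $V_v$.

The classes $\lambda_e$ commute, and $\lambda_e^2=0$ by \eqref{eq:eta}. So the term of $\Gamma$ in \eqref{eq:localized} vanishes unless $\Lambda$ has at least $r_{uv}$ edges between $u$ and $v$ for all $u<v$. As $\Lambda$ has valence at most three, this forces $\Gamma=\Lambda$. In that case the integral is
\[
\pm\mu(\Lambda)\prod_v\int_{P_v}\eta_{v,1}\eta_{v,2}\eta_{v,3}=\pm\mu(\Lambda).\qedhere
\]
\end{proof}

\subsection{Evaluation on cyclic covers}

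Let $d\ge1$ be odd, and let $\rho_d\colon N\to N$ be the covering $(re^{i\theta},s)\mapsto(re^{id\theta},s)$. The boundary $\partial N$ is connected and carries $\pi_1(N)$. So each diffeomorphism of $N$ fixing $\partial N$ has a unique lift fixing $\partial N$, and each framed $N$-bundle has a canonical fiberwise $d$-fold cover.

Near the boundary, the cover carries the pullback of the Euclidean framing by $\rho_d$. Up to homotopy, this differs from the Euclidean framing by $d-1$ full rotations along the circle. Since $d-1$ is even and $\pi_1SO(n)=\Z/2$, the pulled-back framing of $N$ extends to a framing of $\R^n$ that is Euclidean outside a compact set. Fix such an extension.

\begin{Def}
Taking the $d$-fold cover and extending it trivially over $\R^n\setminus N$ defines a map $X\to\BDifffr(D^n)$. Let $\zeta_d\in H^q(X)$ be the pullback of $\zeta$.
\end{Def}

\begin{Lem}\label{lem:cover}
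Let $\xi\in H_q(X;\Q)$ be the class of the surgery on a Y-link $(V_v)_{v\in I}$ in $N$, with $|I|=2k$ and graph $\Lambda$. Suppose that $\Lambda$ is connected and trivalent, and that $\Lambda\to N$ lifts along $\rho_d$. Then $\langle\zeta_d,\xi\rangle$ is an odd multiple of $w(\Lambda)$. In all other cases $\langle\zeta_d,\xi\rangle=0$.
\end{Lem}

\begin{proof}
Each handlebody and each ball is simply connected, so it has $d$ disjoint lifts. The lifted handlebodies form a Y-link in $N\subset\R^n$. Its graph is the cyclic cover $\widetilde\Lambda\to\Lambda$ induced from $\rho_d$. Write $\widetilde I$ for its vertex set.

The $d$-fold cover of our bundle is the surgery on this Y-link, pulled back along the diagonal $T_I\to T_{\widetilde I}$ that gives all lifts of $V_v$ the same parameter. The diagonal of the sphere $S$ in a product of $d$ copies of $S$ is homologous to the sum of the factors. Hence
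\[
\langle\zeta_d,\xi\rangle=\sum_J\pm\langle\zeta,[T_J]\rangle,
\]
where $J\subset\widetilde I$ runs over the subsets containing exactly one lift of each vertex.

By Proposition~\ref{prop:formula}, the term of $J$ vanishes unless the full subgraph of $\widetilde\Lambda$ on $J$ is connected and trivalent. This subgraph projects injectively to $\Lambda$. So it is connected and trivalent exactly when $\Lambda$ is connected and trivalent and the subgraph is a section of $\widetilde\Lambda\to\Lambda$. In that case the term is $\pm w(\Lambda)$. A $d$-fold cyclic cover of a connected graph has either no section or exactly $d$ sections, and a sum of $d$ signs is odd.
\end{proof}

\begin{Thm}\label{thm:pairing}
For odd $d$, we have $\langle\zeta_d,\xi_p\rangle\ne0$ if and only if $d$ divides $p$.
\end{Thm}

\begin{proof}
The graph of the Y-link defining $\xi_p$ is $\Theta_k$, and the image of its fundamental group in $\pi_1(N)$ is $p\Z$. So it lifts along $\rho_d$ exactly when $d\mid p$. Apply Lemma~\ref{lem:cover} and \eqref{eq:weight}.
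\end{proof}

\section{Passing to the image of the Hurewicz map}\label{sec:hur}

It remains to replace the $\xi_p$ by homotopy classes. We use the following classical facts.

\begin{Thm}[Milnor--Moore {\cite[\S\S4--5 and Appendix]{MM65}}]\label{thm:mm}
A connected graded cocommutative Hopf algebra over $\Q$ is generated by its primitive elements. For a path-connected homotopy associative H-space $Y$, the Hurewicz map is an isomorphism from $\pi_*(Y)\otimes\Q$ onto the primitive elements of $H_*(Y;\Q)$.
\end{Thm}

Two bundles can be stacked along the last coordinate of $[0,1]^{n-2}$, after rescaling this coordinate and the last vector of the framings. This makes $X$ and $\BDiff(D)$ homotopy associative H-spaces, and it makes $\Phi$ an H-map. We regard their rational homotopy groups as subspaces of their homology.

\begin{Prop}\label{prop:spherical}
There are classes $\bar\xi_p\in\pi_q(X)\otimes\Q$ such that:
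\begin{enumerate}
\item[(a)] $\langle\zeta_d,\bar\xi_p\rangle=\langle\zeta_d,\xi_p\rangle$ for all odd $d$;
\item[(b)] the classes $\Phi_*\bar\xi_p$ span a finite-dimensional space.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mathcal{A}_p\subset H_*(X;\Q)$ be the subalgebra generated by the finitely many classes $\xi_{p,J}$. These classes span the image of the homology of $T_{\{1,\dots,2k\}}$, which is a subcoalgebra. So $\mathcal{A}_p$ is a connected cocommutative Hopf subalgebra, finite-dimensional in each degree. By Theorem~\ref{thm:mm}, there is a primitive $\bar\xi_p\in\mathcal{A}_p$ of degree $q$ such that $\xi_p-\bar\xi_p$ is a linear combination of products
\[
\xi_{p,J_1}\cdots\xi_{p,J_r},\qquad r\ge2,\quad J_i\neq\emptyset,\quad|J_1|+\dots+|J_r|=2k .
\]
Being primitive, $\bar\xi_p$ lies in $\pi_q(X)\otimes\Q$.

Each of these products is the class of the surgery on a Y-link with $2k$ handlebodies placed in $r$ separate layers of $N$. Its graph is disconnected, so $\zeta_d$ vanishes on it by Lemma~\ref{lem:cover}. This proves (a).

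The algebra $\Phi_*\mathcal{A}_p$ is generated by the classes $\Phi_*\xi_{p,J}$. So it depends only on the isotopy class of $\sigma_p$ as an embedding $N\to\Int D$. There are at most two such classes, because all embedded circles in $\Int D$ are isotopic and $\pi_1SO(n-1)=\Z/2$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a nontrivial linear combination of the $\bar\xi_p$ with $p$ odd, and let $d$ be the largest index occurring in it. By Theorem~\ref{thm:pairing} and Proposition~\ref{prop:spherical}(a), $\zeta_d$ is nonzero on this combination. So these classes are linearly independent in $\pi_q(X)\otimes\Q$. By Proposition~\ref{prop:spherical}(b), $\Phi_*$ has finite rank on their span. Its kernel is therefore infinite-dimensional, and Lemma~\ref{lem:reduction} finishes the proof.
\end{proof}

\end{document}
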